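\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cal}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{{\rm Mod}(S)}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Minimal surfaces with prescribed Euclidean holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an isometric action of a closed surface group on $\R^3$ whose
linear part is dense in $SO(3)$ admits an equivariant minimal immersion if
and only if it has no fixed point and its linear part lifts to $SU(2)$.
We also study the orbits of the mapping class group on the character
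variety of the Euclidean group.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$, with fundamental
group $\Gamma$ and universal covering $\tilde S$, and let
$E=SO(3)\ltimes\R^3$ be the group of Euclidean motions. A \emph{minimal
surface with holonomy} $\rho:\Gamma\to E$ consists of a complex structure on
$S$ and a non-constant $\rho$-equivariant conformal harmonic map
$f:\tilde S\to\R^3$. Its \emph{branch points} are the zeros of $\partial f$,
counted on $S$ with multiplicity. The composition $\theta$ of $\rho$ with the
projection $E\to SO(3)$ is the \emph{linear part} of $\rho$.

The period problem for such surfaces asks which homomorphisms $\rho$ occur.
For translations of a plane this is the question of which characters are
periods of abelian differentials, and it was answered by Haupt \cite{H20}.
Lattices of translations of $\R^3$ lead to triply periodic minimal surfaces
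\cite{Me90,T08}. Forstneri\v c \cite{F23} uses Oka theory to construct
equivariant minimal surfaces with non-compact quotient. For complex projective
structures on $S$, the corresponding problem was solved by Gallo, Kapovich and
Marden \cite{GKM00}.

A typical homomorphism $\Gamma\to E$ has a linear part with dense image.
We are not aware of an earlier realization theorem for these homomorphisms,
and we prove the following.

\begin{theo}\label{main}
Let $\rho:\Gamma\to E$ be a homomorphism with dense linear part $\theta$.
If $g=2$, assume that $\theta$ lifts to $SU(2)$. Then $\rho$ is the holonomy of a
minimal surface with precisely $b\geq 0$ branch points if and only if
\begin{enumerate}
\item $\rho$ has no fixed point in $\R^3$, and
\item $b\leq 2g-3$, and $b$ is even if and only if $\theta$ lifts to $SU(2)$.
\end{enumerate}
In this case there are such minimal surfaces on infinitely many pairwise
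non-biholomorphic Riemann surfaces.
\end{theo}

The two conditions are necessary without the extra assumption in genus two.
Thus in every genus $g\geq 2$, a homomorphism with dense linear part is the
holonomy of a minimal \emph{immersion} if and only if it has no fixed point and
its linear part lifts. Linear parts which are not dense are not treated here.

As in Kapovich's proof of Haupt's theorem \cite{K20}, we use that the set of
holonomies is invariant under the mapping class group $\Mod$. Goldman
\cite[Problem 2.7]{G06} asked which representations have a dense
$\Mod$-orbit. For $SU(2)$ this was studied by Previte and Xia \cite{PX02}, and
Golsefidy and Tamam \cite{GT25} corrected and completed their result. We refer
to \cite{BFM24} for other compact character varieties and to \cite{Gh16} for
the dynamics in the case of the affine group of $\mathbb C$.

Let ${\cal E}^+$ and ${\cal E}^-$ be the spaces of conjugacy classes of
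homomorphisms $\Gamma\to E$ whose linear part is dense and does, respectively
does not, lift to $SU(2)$. The group $\R_+$ acts on these spaces by conjugation
with dilations. Up to this scaling, the translation part imposes no
constraint on an orbit.

\begin{theo}\label{orbits}
\begin{enumerate}
\item Let $\rho\in{\cal E}^\pm$ be without fixed point. If $g=2$, assume that
$\rho\in{\cal E}^+$. Then the orbit of $\rho$ under $\R_+\times\Mod$ is dense in
${\cal E}^\pm$.
\item For every $g\geq 2$, the group $\Mod$ has dense orbits in ${\cal E}^+$ and in
${\cal E}^-$.
\end{enumerate}
\end{theo}

We do not know whether the factor $\R_+$ can be omitted in the first part.

Theorem \ref{orbits} is proved in Section \ref{character}. In Section
\ref{holonomy} we construct, for each admissible number of branch points, a
family of minimal surfaces whose holonomies fill an open set, and we deduce
Theorem \ref{main}.

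\section{The Euclidean character variety}\label{character}

Let ${\cal Y}^\pm$ be the space of conjugacy classes of irreducible tuples
$(A_1,B_1,\dots,A_g,B_g)$ in $SU(2)$ with $\prod[A_i,B_i]=\pm1$. This is a real
analytic manifold of dimension $6g-6$. Let ${\cal X}^+$ and ${\cal X}^-$ be the spaces of
conjugacy classes of homomorphisms $\Gamma\to SO(3)$ with dense image which do,
respectively do not, lift. Density of the image is an open condition, and
${\cal X}^\pm$ is a manifold which is finitely covered by an open subset of
${\cal Y}^\pm$. We use the following results.
\begin{enumerate}
\item[(A)] The manifolds ${\cal Y}^\pm$ are connected, and the differentials of the trace
functions of simple closed curves span each of their cotangent spaces
\cite{GX11}.
\item[(B)] $\Mod$ acts ergodically on ${\cal X}^\pm$ for the Lebesgue measure class
\cite{G97,GX11}.
\item[(C)] Every $\Mod$-orbit in ${\cal X}^+$ is dense. If $g\geq3$ then the same holds
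for ${\cal X}^-$ \cite{PX02,GT25}.
\end{enumerate}
Golsefidy and Tamam showed that (C) fails for ${\cal X}^-$ if $g=2$.
From now on we fix a sign and write ${\cal X},{\cal Y}$ for ${\cal X}^\pm,{\cal Y}^\pm$.

A homomorphism $\rho:\Gamma\to E$ has the form
$\rho(\gamma)x=\theta(\gamma)x+c(\gamma)$ for a cocycle $c$, and it has a fixed point
if and only if the class of $c$ in $H^1(\Gamma,\R^3_\theta)$ vanishes. The cross
product identifies $\R^3$ with $\mathfrak{so}(3)$ and hence
$H^1(\Gamma,\R^3_\theta)$ with $T_\theta{\cal X}$. Since a dense subgroup of $SO(3)$
has trivial centralizer, we obtain a $\Mod$-equivariant identification
\[{\cal E}^\pm=T{\cal X}.\]
Dilations act by scalar multiplication in the fibres.

We recall Goldman's twist flows \cite{G86}. By a \emph{curve} we mean an
isotopy class of essential simple closed curves on $S$. Let $\alpha$ be an
oriented curve with $\theta(\alpha)\neq1$, and orient the axis of $\theta(\alpha)$.
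Then the rotation angle $a_\alpha\in(0,2\pi)$ is a smooth function near $\theta$.
We write
\[\ell_\alpha=da_\alpha.\]
If $v\in T_\theta{\cal X}$ corresponds to $\rho$, then $\ell_\alpha(v)$ is the
translation length of the screw motion $\rho(\alpha)$ along its axis.

Fix a component $\Omega$ of the complement of the lifts of $\alpha$ in $\tilde S$.
For $\gamma\in\Gamma$ let $\tilde\alpha_1,\dots,\tilde\alpha_k$ be the lifts which are
crossed in this order on the way from $\Omega$ to $\gamma\Omega$. The image under
$\theta$ of the stabilizer of $\tilde\alpha_j$ has an oriented axis. Let $R_j(t)$ be the
rotation about this axis by the angle $\pm t$, according to the sign of the
crossing. The \emph{twist flow} is given by
\begin{equation}\label{twist}
(\Phi^t_\alpha\theta)(\gamma)=R_1(t)\cdots R_k(t)\,\theta(\gamma).
\end{equation}
It is $2\pi$-periodic, and it preserves the conjugacy class of the restriction of
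$\theta$ to each component of $S-\alpha$. We denote its generator by $Z_\alpha$.
The choices of orientations only affect the signs of $\ell_\alpha$ and $Z_\alpha$.
A Dehn twist $T_\alpha$ of the appropriate handedness acts by
\[T_\alpha\theta=\Phi_\alpha^{a_\alpha(\theta)}\theta.\]
The flows of disjoint curves commute and preserve each other's angles.

The next two lemmas use a standard twisting argument which goes back to
Baumslag (compare \cite{BGSS06}).

\begin{lemma}\label{nonconstant}
Let $\theta:\Gamma\to SO(3)$ be injective on the fundamental group of each component of
$S-\alpha$. If $\gamma\in\Gamma$ is not conjugate into one of these groups, then
$t\mapsto\tr(\Phi_\alpha^t\theta)(\gamma)$ is a non-constant trigonometric polynomial.
\end{lemma}
\begin{proof}
The element $\gamma$ has an axis in the tree dual to the lifts of $\alpha$. After
conjugation we may assume that $\Omega$ lies on this axis. Put
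$\tilde\alpha_{k+1}=\gamma\tilde\alpha_1$. For $1\leq j\leq k$, the lifts
$\tilde\alpha_j,\tilde\alpha_{j+1}$ are distinct boundary components of one
complementary region. Their stabilizers do not commute, and $\theta$ is injective on
the stabilizer of the region. Hence the two corresponding axes in $\R^3$ are
distinct lines.

Lift (\ref{twist}) to $SU(2)$. Then $R_j(t)=e^{it/2}P_j+e^{-it/2}(1-P_j)$, where $P_j$ is the
orthogonal projection to a unit vector $e_j\in\mathbb C^2$. Let $e_{k+1}$ be the image of $e_1$
under the lift of $\theta(\gamma)$. The coefficient of $e^{ikt/2}$ in the trace has
absolute value $\prod_{j=1}^k|\langle e_j,e_{j+1}\rangle|$. Orthogonal vectors in $\mathbb C^2$ belong to the
same axis, so this coefficient is not zero. The trace in $SO(3)$ is the square of
the trace in $SU(2)$ minus one, and hence it is not constant either.
\end{proof}

Call $\theta\in{\cal X}$ \emph{generic} if it is injective and if
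$\ell_\delta(Z_\alpha)\neq0$ at $\theta$ for any two curves $\alpha,\delta$ which intersect
essentially. This property is $\Mod$-invariant.

\begin{lemma}\label{generic}
The points of ${\cal Y}$ which define injective homomorphisms $\Gamma\to SO(3)$ form a residual
set. The generic points form a residual subset of ${\cal X}$.
\end{lemma}
\begin{proof}
Let $\alpha$ be separating, and let $F_1,F_2$ be the fundamental groups of its two sides.
They are free, so almost every homomorphism $F_i\to SU(2)$ projects to an injective
homomorphism into $SO(3)$. Every element of $SU(2)$ is a commutator, and therefore the trace of
the boundary maps ${\rm Hom}(F_i,SU(2))$ onto $[-2,2]$. By the theorems of Sard and
Fubini, almost every value is attained by a homomorphism with injective projection.
Thus we can choose two of them whose boundary values have the prescribed product
$\pm1$. They define a homomorphism $\theta:\Gamma\to SO(3)$. By Lemma
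\ref{nonconstant}, $\Phi^t_\alpha\theta$ is injective for all but countably many $t$.
So for $\gamma\neq1$, the condition $\theta(\gamma)=1$ defines a proper analytic subset of
the connected manifold ${\cal Y}$. This shows the first statement.

Now let $\alpha,\delta$ be intersecting curves. The set where $\ell_\delta(Z_\alpha)$ is defined
and non-zero is open. By Lemma \ref{nonconstant}, its closure contains every injective
$\theta$. The second statement follows.
\end{proof}

Proper closed subgroups of $SO(3)$ are virtually abelian. Thus an injective
homomorphism has dense image, and the open subset of ${\cal Y}$ which covers ${\cal X}$ is
dense.

For a multicurve $\mu$, which may be empty, and for $\theta$ non-trivial on each curve of $\mu$, put
\[K_\mu(\theta)=\{v\in T_\theta{\cal X}\mid\ell_\alpha(v)=0\text{ for all }\alpha\in\mu\}.\]
If $P$ is a pants decomposition, we call $\theta$ \emph{$P$-regular} if for no pair of pants
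of $P$ the image of its fundamental group fixes a non-zero vector. This is an open
condition, and it holds for injective $\theta$. It implies that $\theta(\alpha)\neq1$ for all
$\alpha\in P$.

\begin{lemma}\label{pants}
If $\theta$ is $P$-regular, then the covectors $\ell_\alpha$ $(\alpha\in P)$ are linearly
independent at $\theta$, and the vectors $Z_\alpha$ $(\alpha\in P)$ form a basis of
$K_P(\theta)$.
\end{lemma}
\begin{proof}
Let $\rho$ correspond to $v\in K_P(\theta)$, and let $x,y,xy$ be the boundary loops of a
pair of pants. Then $\rho(x),\rho(y)$ are rotations about non-parallel lines, and
$\rho(xy)$ has a fixed point $p$. Let $p'=\rho(y)p=\rho(x)^{-1}p$. If $p'=p$, then both lines
contain $p$. Otherwise both lie in the plane which bisects $p,p'$, and they meet as well.

Thus $v$ restricts to zero on every pair of pants. By the Mayer--Vietoris sequence it
lies in the image of $\bigoplus_{\alpha\in P}H^0(\alpha,\R^3_\theta)$, which is the span of the
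$Z_\alpha$. So $K_P(\theta)$ is contained in the span of $3g-3$ vectors. As it is cut out by
$3g-3$ equations in a space of dimension $6g-6$, both claims follow.
\end{proof}

In particular, $K_\mu$ is a vector bundle over the $P$-regular points whenever $\mu\subset P$.
High powers of Dehn twists produce vectors in $K_P$ as follows.

\begin{lemma}\label{shear}
Let $C\subset T{\cal X}$ be closed and $\Mod$-invariant, let $\theta$ be injective and let $\mu$
be a multicurve. Suppose that $v_k\in C\cap T_\theta{\cal X}$ converge to
$v\in K_\mu(\theta)$, and that $\ell_\alpha(v_k)\neq0$ for all $k$ and all $\alpha\in\mu$. Then
$v+\sum_{\alpha\in\mu}s_\alpha Z_\alpha\in C$ for all $s_\alpha\in\R$.
\end{lemma}
\begin{proof}
For $m\in\Z^\mu$ let $T^m=\prod T_\alpha^{m_\alpha}$. Let $\Psi_m=\prod\Phi_\alpha^{t_\alpha}$ with the
constant times $t_\alpha=m_\alpha a_\alpha(\theta)$. By the chain rule,
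\[dT^m(v_k)=d\Psi_m\Bigl(v_k+\sum_{\alpha\in\mu}m_\alpha\ell_\alpha(v_k)Z_\alpha\Bigr).\]
For every $\epsilon>0$, the set of integers $n$ for which $na_\alpha(\theta)$ is $\epsilon$-close to
$2\pi\Z$ has bounded gaps. Since $0\neq\ell_\alpha(v_k)\to0$, we can therefore choose $m=m(k)$ so
that $m_\alpha\ell_\alpha(v_k)\to s_\alpha$ and $m_\alpha a_\alpha(\theta)\to0$ modulo $2\pi$. Then
$\Psi_m$ converges smoothly to the identity near $\theta$, and $dT^m(v_k)\in C$ converges to
the required vector.
\end{proof}

\begin{corollary}\label{ray}
Let $C\subset T{\cal X}$ be closed and $\Mod$-invariant, and let $\theta$ be generic. If $C$
contains a ray $\R_+v$ with $0\neq v\in T_\theta{\cal X}$, then it contains $K_P(\theta)$ for
every pants decomposition $P$.
\end{corollary}
\begin{proof}
By (A) there is a curve $\alpha$ with $\ell_\alpha(v)\neq0$. Lemma \ref{shear}, applied to the
sequence $v/k$, gives $\R Z_\alpha\subset C$. Let $\delta$ be a curve which intersects $\alpha$ and
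every curve of $P$. As $\theta$ is generic, we can apply the lemma to $Z_\alpha/k$ and the
curve $\delta$, and then to $Z_\delta/k$ and the multicurve $P$. Now use Lemma \ref{pants}.
\end{proof}

The bundles $K_P$ have only half the rank of $T{\cal X}$. To see that their union is
nevertheless dense, we need to exchange a pants curve without losing regularity.

\begin{lemma}\label{move}
Let $P$ be a pants decomposition and let $\alpha\in P$. There is a curve $\delta$ intersecting
$\alpha$ such that $P'=(P-\alpha)\cup\delta$ is a pants decomposition with the following property.
For all $\theta$ in a residual subset of ${\cal X}$ and all $t\in\R$, the point
$\Phi_\alpha^t\theta$ is $P'$-regular.
\end{lemma}
\begin{proof}
We may assume that $\theta$ is injective. Then only the pairs of pants in the component $W$
of $S-(P-\alpha)$ containing $\alpha$ have to be considered. Write $\theta_t=\Phi^t_\alpha\theta$.

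Suppose first that $W$ is a one-holed torus. Choose standard generators $x,y$ representing
$\alpha,\delta$. Up to conjugation, twisting multiplies $\theta(y)$ on the right by a rotation
commuting with $\theta(x)$. It preserves $\theta(x)$ and the non-trivial commutator
$\theta([x,y])$. In particular $\theta_t(y)\neq1$. The new pants group is generated by $y$ and
$xyx^{-1}$. If its image fixes a non-zero vector, then $\theta(x)$ preserves the axis of
$\theta_t(y)$. As $\theta(x)$ is not a half-turn, it then commutes with $\theta_t(y)$, which is
impossible.

Now let $W$ be a four-holed sphere. Choose boundary loops with $c_1c_2c_3c_4=1$ and
$\alpha=c_1c_2$, and let $\delta=c_2c_3$. There are two ways to match the boundary circles on one
side of $\alpha$ with those on the other side. No curve of $P$ occurs three times in
$\partial W$. So we can arrange that $c_2,c_3$ represent different curves of $P$, and that the same
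holds for $c_4,c_1$.

The new pants groups are $\langle c_2,c_3\rangle$ and $\langle c_4,c_1\rangle$. Twisting preserves the
angle $\psi_i$ between the axes of $\theta(c_i)$ and $\theta(\alpha)$. Thus if
$\theta_t\langle c_2,c_3\rangle$ fixes a non-zero vector for some $t$, then
$\cos^2\psi_2=\cos^2\psi_3$. Lift the restriction of $\theta$ to the free group $\pi_1(W)$ to $SU(2)$, and
let $x,y_i$ be the half-traces of $\alpha,c_i$. From $c_1=\alpha c_2^{-1}$ and $c_4^{-1}=\alpha c_3$ we obtain
\[\cos^2\psi_2=\frac{(y_1-xy_2)^2}{(1-x^2)(1-y_2^2)},\qquad
\cos^2\psi_3=\frac{(y_4-xy_3)^2}{(1-x^2)(1-y_3^2)}.\]
Equality means that
\[(y_1-xy_2)^2(1-y_3^2)-(y_4-xy_3)^2(1-y_2^2)=0.\]
The coefficient of $x^2$ on the left is $y_2^2-y_3^2$. So this is a non-trivial polynomial
equation in the half-traces of the curves of $P$. By Lemma \ref{pants}, these
half-traces define a submersion near $\theta$, and hence the solution set is nowhere dense.
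The group $\langle c_4,c_1\rangle$ is treated in the same way.
\end{proof}

\begin{proposition}\label{dense}
The union of the spaces $K_P(\theta)$, taken over all pants decompositions $P$ and all generic
$\theta$, is dense in $T{\cal X}$.
\end{proposition}
\begin{proof}
The closure $C$ of this union is $\Mod$-invariant. We claim that $K_\mu(\theta)\subset C$ whenever
$\mu$ is contained in a pants decomposition $P$ and $\theta$ is $P$-regular. The case
$\mu=\emptyset$ implies the proposition.

We use downward induction on the number of curves of $\mu$. Since $K_\mu$ is a vector bundle,
it suffices to show the claim for a dense set of points $\theta$. In particular, it
holds for $\mu=P$.

Let $\alpha\in P-\mu$, and let $\delta,P'$ be as in Lemma \ref{move}. Let $\theta$ be an injective point of
the residual set in that lemma, and let $v\in K_\mu(\theta)$. By Lemma \ref{pants} we may assume that
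$\ell_\alpha(v)\neq0$. The same lemma provides a smooth arc $s\mapsto\theta_s$ through $\theta_0=\theta$
with tangent $\theta_0'=v$, along which the angles $a_\beta$ $(\beta\in\mu)$ are constant. Define
\[F(s,t)=\tr(\Phi_\alpha^t\theta_s)(\delta)\in[-1,3].\]
By Lemma \ref{nonconstant}, there are $t_0,t_1,r$ with $F(0,t_0)<r<F(0,t_1)$. For small $\epsilon>0$,
the following holds on the interval $|s|\leq\epsilon$.
\begin{itemize}
\item $F(s,t_0)<r<F(s,t_1)$.
\item The function $s\mapsto a_\alpha(\theta_s)$ is strictly monotone.
\item All points $\Phi_\alpha^t\theta_s$ lie in ${\cal X}$ and are $P'$-regular.
\end{itemize}

For large $m$, the angle $ma_\alpha(\theta_s)$ winds at least three times around $\R/2\pi\Z$ on this
interval. Therefore the function
\[s\mapsto F(s,ma_\alpha(\theta_s))=\tr(T_\alpha^m\theta_s)(\delta)\]
has an interior local maximum, at a point $s$, whose value is bigger than $r>-1$. By
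$P'$-regularity the value is not $3$. This trace equals $1+2\cos a_\delta$, so $\sin a_\delta\neq0$ at
$T_\alpha^m\theta_s$. It follows that $w=dT_\alpha^m(\theta_s')$ satisfies $\ell_\delta(w)=0$.

Since $T_\alpha$ preserves the angles $a_\beta$ $(\beta\in\mu)$, we conclude that
$w\in K_{\mu\cup\delta}(T_\alpha^m\theta_s)$. By the induction hypothesis we have $w\in C$, and hence
$\theta_s'\in C$. Letting $\epsilon\to0$ shows that $v\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
Let $0\neq v\in T{\cal X}$, and let $C$ be the closure of its orbit under $\R_+\times\Mod$.
Choose a Riemannian metric on ${\cal X}$. The unit vectors in $C$ project to a closed subset of
${\cal X}$. This subset contains a $\Mod$-orbit, so by (C) it is all of ${\cal X}$. Thus $C$ contains a
ray in every fibre. Corollary \ref{ray} and Proposition \ref{dense} show that $C=T{\cal X}$.

For the second part, by Baire's theorem it suffices to show that the closure $C$ of
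$\Mod\cdot U$ equals $T{\cal X}$ for every non-empty open set $U\subset T{\cal X}$. By Proposition
\ref{dense}, there are a pants decomposition $P$ and a non-empty open set $W$ of $P$-regular points such
that $U$ meets $K_P(\theta)$ for all $\theta\in W$. Let $\theta\in W$ be generic. A vector in
$U\cap K_P(\theta)$ is a limit of vectors in $U\cap T_\theta{\cal X}$ on which no $\ell_\alpha$
$(\alpha\in P)$ vanishes. So $K_P(\theta)\subset C$ by Lemma \ref{shear}, and $K_Q(\theta)\subset C$ for all pants
decompositions $Q$ by Corollary \ref{ray}. By invariance, the same holds for all generic points of
the open set $\Mod\cdot W$, which is dense by (B). As $C$ is closed, it holds for all generic points.
Proposition \ref{dense} completes the proof.
\end{proof}

\section{The holonomy of minimal surfaces}\label{holonomy}

In this section we find open sets of holonomies. We begin with the Weierstrass
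representation.

Let $X$ be a Riemann surface structure on $S$. A \emph{branched spherical metric} on $X$ with
divisor $R=\sum k_jx_j$ is a conformal metric $h=\lambda|dz|^2$ of curvature one on $X-R$ such that, in a
coordinate centered at $x_j$, the function $\lambda/|z|^{2k_j}$ is smooth and positive. Here the $k_j$ are
positive integers. Such a metric is the pull-back of the round metric by a developing map
\[N=\frac{(2\,{\rm Re}\,G,\;2\,{\rm Im}\,G,\;|G|^2-1)}{1+|G|^2}:\tilde S\to S^2.\]
The function $G$ is meromorphic with ramification divisor $R$, and $N$ is equivariant for a
homomorphism $\theta:\Gamma\to SO(3)$, the holonomy of $h$.

Let $q=q(z)dz^2\neq0$ be a holomorphic quadratic differential on $X$ with divisor $R+D$, where
$D\geq0$. Then
\begin{equation}\label{weierstrass}
f_z=\frac{q}{\lambda}\,N_{\bar z}=\frac{q}{4G'}\bigl(1-G^2,\;i(1+G^2),\;2G\bigr)
\end{equation}
defines a holomorphic, isotropic, $\theta$-equivariant one-form $f_zdz$ with divisor $D$.
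Integration yields a minimal surface $f$ with Gauss map $N$ and branch divisor $D$ whose holonomy has
linear part $\theta$. The differential $q=2\langle f_z,N_z\rangle dz^2$ is its Hopf differential, up to a
constant factor. Conversely, every minimal surface with non-constant Gauss map is of this form.

\begin{lemma}\label{necessary}
If $\rho$ is the holonomy of a minimal surface with $b$ branch points, and if its linear part
fixes no non-zero vector, then conditions (1) and (2) of Theorem \ref{main} hold.
\end{lemma}
\begin{proof}
If $p$ is a fixed point, then $|f-p|^2$ is a subharmonic function on the closed surface $S$ with
Laplacian $2|df|^2$. This forces $f$ to be constant, so (1) holds.

The Gauss map is not constant, and $\deg R=4g-4-b$. The plane bundle $N^*TS^2$ descends to a
bundle on $S$ which is isomorphic to $TX(R)$. Its Euler number is $2g-2-b$. By the
Gauss--Bonnet theorem this is the area of $h$ divided by $2\pi$, so $b\leq2g-3$. The flat
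$\R^3$-bundle defined by $\theta$ is the sum of this plane bundle and the trivial line spanned by $N$.
Its second Stiefel--Whitney class, which is the obstruction to lifting $\theta$, is therefore $b$
modulo two.
\end{proof}

\begin{definition}
A \emph{Jacobi function} of a branched spherical metric $h$ is a smooth function $u:S\to\R$ with
$\Delta_hu+2u=0$, that is, $2u_{z\bar z}+\lambda u=0$. The metric is \emph{non-degenerate} if it has no
non-zero Jacobi function.
\end{definition}

The role of this condition in the deformation theory of spherical metrics is studied in
\cite{MZ19,KZ21}. If the holonomy fixes a vector $e$, then $\langle N,e\rangle$ is a Jacobi function. So the
holonomy of a non-degenerate metric fixes no non-zero vector.

We need non-degenerate metrics whose divisor is contained in the divisor of a holomorphic
quadratic differential. Hyperelliptic symmetry takes care of this constraint. For
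$0\leq b\leq2g-3$, let ${\cal H}_b$ be the set of branched spherical metrics on hyperelliptic surfaces of genus
$g$ with the following properties.
\begin{itemize}
\item The metric is invariant under the hyperelliptic involution $\iota$.
\item Its divisor $R$ is reduced, has degree $4g-4-b$ and consists of at most $2g-2$ orbits of $\iota$.
\item Its holonomy fixes no non-zero vector.
\end{itemize}
Write such a surface as $y^2=\prod_{i=1}^{2g+2}(x-x_i)$, with no point of $R$ over $\infty$. The
differentials $p(x)dx^2/y^2$ with $\deg p\leq2g-2$ are holomorphic. Hence there is a non-zero
holomorphic quadratic differential which vanishes on $R$.

\begin{example}\label{nonempty}
We construct a metric in each of the sets ${\cal H}_b$. Let $Y_0$ be the quotient of $S^2$ by the group of
half-turns about the coordinate axes, and let $Y_1$ be its quotient by a single half-turn. These are
spheres with three and two cone points of angle $\pi$, respectively.

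We use two operations on a sphere with a spherical cone metric. Both begin by slitting it
along a short geodesic segment of regular points, and both produce a sphere.
\begin{itemize}
\item In a \emph{sum} with $Y_i$, we slit $Y_i$ along a segment of the same length and glue the banks
crosswise. This creates two points of angle $4\pi$.
\item In a \emph{fold}, we glue each bank to itself by the reflection at its midpoint. This
creates two points of angle $\pi$ and one point of angle $4\pi$.
\end{itemize}
We start with $Y_0$ and use disjoint slits in one small disk.

If $b=2j$ with $0\leq j\leq g-2$, perform one sum with $Y_0$, $g-2-j$ sums with $Y_1$ and $j$ folds. The
result has $2g+2$ points of angle $\pi$ and $2g-2-j$ points of angle $4\pi$. Take the double cover
branched at the points of angle $\pi$.

If $b=2j+1$ with $0\leq j\leq g-2$, perform $g-2-j$ sums with $Y_1$ and $j+1$ folds. The result has $2g+1$
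points of angle $\pi$ and $2g-3-j$ points of angle $4\pi$. Take the double cover branched at the points of
angle $\pi$ and at one regular point.

In both cases the lifted metric has a reduced divisor of degree $4g-4-b$ which consists of
$2g-2-j$ orbits. Products of two loops around cone points of the initial copy of $Y_0$ lift to
the cover. Thus the holonomy contains the half-turns about three orthogonal axes, and it fixes no
non-zero vector.
\end{example}

The next proof uses the movement of branch points of a geometric structure (see \cite{Ta94}), and the
minimal surface which Montiel and Ros \cite{MR91} associate to a Jacobi function.

\begin{lemma}\label{nondegenerate}
Each of the sets ${\cal H}_b$ contains a non-degenerate metric.
\end{lemma}
\begin{proof}
Choose $h\in{\cal H}_b$ for which the space of Jacobi functions has the smallest dimension. This space
is $\iota$-invariant. So it suffices to show that every Jacobi function $u$ with $u\circ\iota=\pm u$
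vanishes.

We first show that $du=0$ at every point $x\in R$. After a rotation, there is a coordinate $z$
centered at $x$ with $G=z^2$. Let $\chi(|z|)$ be a cut-off function with small support which equals one near
$0$, and let $\tau\in\mathbb C$. For small real $t$, replace $h$ near $x$ by the pull-back of the round metric
under
\[G_t=z^2+t\tau\chi.\]
If $\iota x=x$, then $\iota(z)=-z$ and the new metric is $\iota$-invariant. Otherwise we make the symmetric change
near $\iota x$. The resulting metrics $h_t$ have the same divisor and the same holonomy as $h$, so they
lie in ${\cal H}_b$.

The conformal structures and the area forms of $h_t$ are smooth on $S$ and depend smoothly on $t$. The Jacobi
functions of $h_t$ form the null space of the quadratic form
\[Q_t(u)=\int_S\bigl(|du|^2_{h_t}-2u^2\bigr)\,dA_{h_t},\]
and hence the kernels of a smooth family of self-adjoint elliptic operators. By upper semicontinuity
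and the choice of $h$, the dimension of these kernels is constant for small $t$. Thus $u$ extends to a
smooth family $u_t$ of Jacobi functions. Differentiating $Q_t(u_t)=0$ gives
$\frac{d}{dt}Q_t(u)|_{t=0}=0$.

We compute the contribution of $x$ to this derivative. In a punctured neighborhood of $x$, the
derivative $\dot h$ is the Lie derivative of $h$ along the real vector field $\xi$ with
$dz(\xi)=\tau\chi/2z$. The derivative of the integrand of $Q_t(u)$ is $-\langle B,\dot h\rangle dA_h$, where
\[B=du\otimes du-\tfrac12\bigl(|du|_h^2-2u^2\bigr)h=2\,{\rm Re}(u_z^2dz^2)+u^2h.\]
We have ${\rm div}B=(\Delta_hu+2u)du=0$ and $h=O(|z|^2)$. Let $\nu$ be the unit normal of the circle
$|z|=r$ which points away from $x$. By the divergence theorem, the contribution equals
\[\lim_{r\to0}2\int_{|z|=r}B(\xi,\nu)\,ds=4\pi\,{\rm Re}\bigl(\tau u_z(0)^2\bigr).\]
If $\iota x\neq x$, then $\iota x$ contributes the same amount because $u\circ\iota=\pm u$. Since $\tau$ was
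arbitrary, $du$ vanishes at $x$.

Now consider the $\theta$-equivariant map
\[M=uN+dN(\nabla^hu)\]
from the complement of the preimage of $R$ in $\tilde S$ to $\R^3$. Its differential is
$dN\circ({\rm Hess}_hu+u\,{\rm Id})$. The endomorphism in the bracket is trace free, and hence
\[M_z=\frac{2\sigma}{\lambda}N_{\bar z}\quad\text{ where }\quad
\sigma=u_{zz}-\frac{\lambda_z}{\lambda}u_z.\]
The equations $2u_{z\bar z}=-\lambda u$ and $2(\log\lambda)_{z\bar z}=-\lambda$ yield $\sigma_{\bar z}=0$. By
(\ref{weierstrass}), $N_{\bar z}/\lambda$ is holomorphic as well, so $M$ is harmonic.

Near a point of $R$ we have $du=O(|z|)$, and $\lambda$ is comparable to $|z|^2$. Therefore $M$ is bounded
there, and it extends to a harmonic map on $\tilde S$. Then $|M|^2$ is subharmonic on $S$, and $M$ is constant.
Its value is fixed by $\theta$, so $M=0$ and $u=\langle M,N\rangle=0$.
\end{proof}

Let ${\cal Q}$ be the space of holomorphic quadratic differentials with simple zeros over the
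Teichm\"uller space of $S$. It has real dimension $12g-12$. A differential $q\in{\cal Q}$ has a square root on a
double cover branched at its zeros. The periods of $\sqrt q$ on the anti-invariant homology of this
cover are local coordinates on ${\cal Q}$ \cite{DH75,V90}.

\begin{proposition}\label{open}
Let $0\leq b\leq2g-3$. There is a non-empty open set $U\subset{\cal Q}$ and, for each $q\in U$, a minimal
surface with Hopf differential $q$ and with $b$ branch points, such that the holonomies define a local
diffeomorphism $U\to{\cal E}^\pm$. The sign is that of $(-1)^b$.
\end{proposition}
\begin{proof}
Let $h\in{\cal H}_b$ be non-degenerate, with Riemann surface $X$ and divisor $R$. Let $q_0\neq0$ be a
holomorphic quadratic differential on $X$ which vanishes on $R$.

We first deform $h$. Represent a neighborhood of $X$ in Teichm\"uller space by a smooth family of
complex structures $X'$ on $S$ which is constant on small coordinate disks about the points of $R$. Let $R'$
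consist of one point $z_j$ in each disk. Choose smooth conformal metrics $h_0$ on $X'$ and smooth functions
$H$ which are positive off $R'$ and equal $|z-z_j|^2$ near $z_j$, both depending smoothly on $(X',R')$. The
metric $e^{2w}Hh_0$ has curvature one if and only if
\[\Delta_{h_0}w+He^{2w}=K_{h_0}-\tfrac12\Delta_{h_0}\log H\]
off $R'$, and the right hand side extends smoothly to $S$. At the solution which defines $h$, the
linearization $\Delta_{h_0}+2He^{2w}$ is self-adjoint, and its kernel consists of the Jacobi functions. So it is
invertible. The implicit function theorem gives a smooth family of non-degenerate branched spherical
metrics with divisor $R'$, for all $(X',R')$ near $(X,R)$.

Choose a small ball $U\subset{\cal Q}$ close to $q_0$. For $q\in U$, select one zero of $q$ near each point of $R$,
continuously in $q$, and let $R'$ be the sum of these zeros. Formula (\ref{weierstrass}) defines a minimal
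surface with Hopf differential $q$ and with $b$ simple branch points. After normalization at a base point, the maps
$N$ and $f$ depend smoothly on $q$. Near $R'$ this follows from Cauchy's integral formula.

The linear parts of the holonomies fix no non-zero vector, so they lift to points of ${\cal Y}^\pm$. The
sign is given by Lemma \ref{necessary}. The holonomies thus define a smooth map
\[\Pi:U\to T{\cal Y}^\pm\]
between manifolds of dimension $12g-12$. We claim that its differential is injective.

Let $q_s$ be a smooth arc in $U$ whose tangent at $s=0$ lies in the kernel of $d\Pi$, and let $f_s$ be the
corresponding minimal surfaces. We omit the index for $s=0$. After composing $f_s$ with a smooth family of
Euclidean motions, we may assume that the holonomies have vanishing derivative at $s=0$. Then
$V=\frac{d}{ds}f_s|_{s=0}$ satisfies $V\circ\gamma=\theta(\gamma)V$ for all $\gamma\in\Gamma$. Hence $u=\langle V,N\rangle$
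is a smooth function on $S$.

Let $\Sigma$ be the zero set of $q$. On $S-\Sigma$ the function $u$ is the normal part of a variation through
minimal immersions. So it solves $\Delta u+|A|^2u=0$, where $\Delta$ is the Laplacian of the induced metric and $A$ is
the second fundamental form. The spherical metric is $|A|^2/2$ times the induced metric. Thus $u$ is a Jacobi
function, and $u=0$ by non-degeneracy.

It follows that $V=df(\xi)$ for a smooth vector field $\xi$ on $S-\Sigma$. The Hopf differential is a complex
valued symmetric tensor which is naturally associated to an immersion of an oriented surface. Therefore
$\dot q={\cal L}_\xi q$ on $S-\Sigma$. On the double cover of $S-\Sigma$ we obtain
\[\frac{d}{ds}\sqrt{q_s}\,\Big|_{s=0}={\cal L}_\xi\sqrt q=d\bigl(\sqrt q(\xi)\bigr).\]
Every homology class of the closed double cover is represented by a cycle which avoids the preimage of
$\Sigma$. So all period coordinates of $q_s$ have vanishing derivative at $s=0$, which proves the claim.

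Thus $\Pi$ is a local diffeomorphism. The points with dense image form an open dense subset of
${\cal Y}^\pm$. After shrinking $U$, the map $\Pi$ therefore projects to a local diffeomorphism into
$T{\cal X}^\pm={\cal E}^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Lemma \ref{necessary}. Assume that they hold, and let $U$ be as in
Proposition \ref{open}. By Theorem \ref{orbits}, for a dense set of differentials $q\in U$ the holonomy of the
associated minimal surface $f$ lies in the orbit of $\rho$ under $\R_+\times\Mod$. For such $q$, precompose $f$ with
a lift of a diffeomorphism of $S$ and postcompose it with a similarity of $\R^3$. For suitable choices, the result
is a minimal surface with holonomy $\rho$ and with $b$ branch points.

The Riemann surfaces obtained in this way are dense in the image of $U$ in moduli space. This image is
open, so there are infinitely many of them.
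\end{proof}

\begin{remark}
Statement (C) was only used to know that the orbit of the linear part of $\rho$ is dense. Hence Theorem
\ref{main} and the first part of Theorem \ref{orbits} also hold for $g=2$ and every $\rho\in{\cal E}^-$ whose
linear part has a dense orbit. By (B), this is the case for almost every linear part.
\end{remark}

\noindent
{\bf Conjecture:} For $g\geq3$, every point of ${\cal E}^\pm$ without a fixed point in $\R^3$ has a dense
$\Mod$-orbit.

\begin{thebibliography}{BGSS06}

\bibitem[BFM24]{BFM24} Y.~Bouilly, G.~Faraco, A.~Maret,
{\em Mapping class group orbit closures for Deroin--Tholozan representations},
arXiv:2411.10269.

\bibitem[BGSS06]{BGSS06} E.~Breuillard, T.~Gelander, J.~Souto, P.~Storm,
{\em Dense embeddings of surface groups},
Geom. Topol. 10 (2006), 1373--1389.

\bibitem[DH75]{DH75} A.~Douady, J.~Hubbard,
{\em On the density of Strebel differentials},
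Invent. Math. 30 (1975), 175--179.

\bibitem[F23]{F23} F.~Forstneri\v c,
{\em Minimal surfaces with symmetries}, arXiv:2308.12637.

\bibitem[GKM00]{GKM00} D.~Gallo, M.~Kapovich, A.~Marden,
{\em The monodromy groups of Schwarzian equations on closed Riemann surfaces},
Ann. of Math. 151 (2000), 625--704.

\bibitem[Gh16]{Gh16} S.~Ghazouani,
{\em Mapping class group dynamics on ${\rm Aff}(\mathbb C)$-characters},
Ann. Inst. Fourier 66 (2016).

\bibitem[G86]{G86} W.~Goldman,
{\em Invariant functions on Lie groups and Hamiltonian flows of surface group
representations}, Invent. Math. 85 (1986), 263--302.

\bibitem[G97]{G97} W.~Goldman,
{\em Ergodic theory on moduli spaces},
Ann. of Math. 146 (1997), 475--507.

\bibitem[G06]{G06} W.~Goldman,
{\em Mapping class group dynamics on surface group representations},
Proc. Sympos. Pure Math. 74 (2006), 189--214.

\bibitem[GX11]{GX11} W.~Goldman, E.~Xia,
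{\em Ergodicity of mapping class group actions on $SU(2)$-character varieties},
in: Geometry, rigidity, and group actions, Univ. Chicago Press 2011,
arXiv:0901.1402.

\bibitem[GT25]{GT25} A.~S.~Golsefidy, N.~Tamam,
{\em Closure of orbits of the pure mapping class group in the character variety},
Proc. Natl. Acad. Sci. USA 122 (2025), e2416120122. Full version at
\texttt{mathweb.ucsd.edu/\~{}asalehig/GT\_MCG-all.pdf}.

\bibitem[H20]{H20} O.~Haupt,
{\em Ein Satz \"uber die Abelschen Integrale 1. Gattung},
Math. Z. 6 (1920), 219--237.

\bibitem[K20]{K20} M.~Kapovich,
{\em Periods of abelian differentials and dynamics},
Contemp. Math. 744 (2020), 297--315.

\bibitem[KZ21]{KZ21} M.~Karpukhin, X.~Zhu,
{\em Spherical conical metrics and harmonic maps to spheres},
arXiv:2104.10304.

\bibitem[MZ19]{MZ19} R.~Mazzeo, X.~Zhu,
{\em Conical metrics on Riemann surfaces, II: spherical metrics},
arXiv:1906.09720.

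\bibitem[Me90]{Me90} W.~Meeks,
{\em The theory of triply periodic minimal surfaces},
Indiana Univ. Math. J. 39 (1990), 877--936.

\bibitem[MR91]{MR91} S.~Montiel, A.~Ros,
{\em Schr\"odinger operators associated to a holomorphic map},
Lecture Notes in Math. 1481 (1991), 147--174.

\bibitem[PX02]{PX02} J.~Previte, E.~Xia,
{\em Topological dynamics on moduli spaces II},
Trans. Amer. Math. Soc. 354 (2002), 2475--2494.

\bibitem[Ta94]{Ta94} S.~P.~Tan,
{\em Branched $\mathbb CP^1$-structures on surfaces with prescribed real holonomy},
Math. Ann. 300 (1994), 649--667.

\bibitem[T08]{T08} M.~Traizet,
{\em On the genus of triply periodic minimal surfaces},
J. Differential Geom. 79 (2008), 243--275.

\bibitem[V90]{V90} W.~Veech,
{\em Moduli spaces of quadratic differentials},
J. Analyse Math. 55 (1990), 117--171.

\end{thebibliography}
\end{document}
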